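# A short proof that symplectic resolutions are connected by Mukai flops in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that any two projective symplectic resolutions of ℂ²ⁿ/G are connected by Mukai flops in codimension two. His proof rests on the Wierzba–Wiśniewski classification of small contractions of symplectic fourfolds, on Matsuki's termination theorem, and on the McKay correspondence. We give a proof that cites none of these and applies to every symplectic variety. Its core is a short proof of the Wierzba–Wiśniewski theorem, in which a count of 2-forms replaces the analysis of non-normal surfaces.

## 1. Introduction

Varieties are complex and quasi-projective, and symplectic forms on them are algebraic. A birational morphism is *small* if its exceptional locus has codimension at least 2.

Let f: Z → Y be a projective symplectic resolution. Suppose that its exceptional locus P has codimension 2 and is a ℙ²-bundle over a smooth, possibly disconnected, closed subvariety of Y. Blowing up P and contracting the exceptional divisor along its other ruling gives another symplectic resolution Z′ → Y [Mu]. The diagram Z → Y ← Z′ is a *Mukai flop*. The same construction flops any ℙ² in a holomorphic symplectic fourfold, in the category of complex manifolds.

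**Theorem A.** *Let V be a symplectic vector space of dimension 2n, let G ⊂ Sp(V) be finite, and put W = V/G. Let W° be the image of {v : codim V^{G_v} ≤ 4}. Let Z and Z⁺ be projective symplectic resolutions of W. Then the preimages of W ∖ W° in Z and Z⁺ have codimension at least 3. After they are removed, Z and Z⁺ are joined by a finite chain of Mukai flops*

$$Z|_{W^\circ}=Z_0\to Y_1\leftarrow Z_1\to\cdots\leftarrow Z_r=Z^+|_{W^\circ}$$

*of varieties projective over W°.*

*The same holds for any symplectic variety W of dimension 2n, with W° the open set where the Poisson bracket has rank at least 2n − 4.*

The first part is the main theorem of [Fu, Theorem 1.1], and W° is the open set over which Fu constructs his flops. The second part is the factorization conjectured by Hu and Yau [HY], in the setting of symplectic resolutions. Two variants of the wording are discussed in §5. The difficulty lies in the following result, which we prove in full.

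**Theorem B** (Wierzba–Wiśniewski). *Let f: X → Y be a small projective birational morphism from a smooth symplectic fourfold to a normal variety. Then f has finitely many positive-dimensional fibres, and each of them, with its reduced structure, is isomorphic to ℙ².*

### Previous proofs

Fu reduces Theorem A to dimension four using Kaledin's local product structure [Ka1]. He then quotes Theorem B from [WW] and termination from [Mat], and globalizes the flops using the McKay correspondence. The compact hyperkähler analogue is treated in [ASV].

Theorem B is the subject of the 31-page paper [WW]. That proof uses deformations of the noncompact manifold X, a characterization of finite quotients of ℙ², a base-point-freeness analysis, and Reid's classification of non-normal del Pezzo surfaces. A version in all dimensions is stated in [CMSB]. Li and Li [LL] recently proved the classification for isolated singularities in all dimensions, using the characterization of quotients of ℙⁿ in [CMSB] and Odaka's hyperkähler cone theorem.

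### What is new

The main new point is Step 2 of §3. The space R²f₊Ω²_X, where f₊ denotes direct image, has at most one dimension for each exceptional component. A ramification curve on the normalization of a component would make it larger. Together with a direct surface argument (Step 1) and a cohomological treatment of isolated singular points (Step 5), this removes all four ingredients of [WW] listed above.

In §4 we run one minimal model program over W°. Nothing has to be glued, and it terminates because a nonnegative integer decreases.

The other ideas are borrowed, although we prove what we use.

- The estimate in Lemma 1 is due to Bogomolov and Ran [Ran].
- The connectedness of the Hom scheme and the vector field of Step 3 come from [WW], where part of the argument is credited to Kaledin.
- Step 1 is in the spirit of [Kaw1], and Step 6 is the flop argument of [CMSB] and [WW].
- The flows in §4 are those of [Ka1] and [Fu]. The termination count is a form of Shokurov's "difficulty".

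### General results used

Besides textbook material, including the relative cone, contraction and base-point-free theorems [KM, §3.6], we use the following.

**(V) Vanishing.** Let f: X → Y be projective and birational, with X smooth of dimension N. Then Rᵠf₊K_X = 0 for q > 0 (Grauert–Riemenschneider). If dim X ×_Y X = N, then Rᵠf₊Ωᵖ_X = 0 for p + q > N. This is the relative Nakano vanishing theorem; see [Ka3] and [Ka2, §2.4].

**(R) Rational curves.** If f: X → Y is projective and birational, X is smooth, Y is normal and K_X is trivial, then every component of the exceptional locus is covered by rational curves contracted by f [Kaw2].

**(C) Grothendieck's connectedness theorem** [FOV, §3.1]. Let M ⊂ (ℂᴺ, 0) be the zero set of N − c holomorphic functions. If M = A ∪ B for closed analytic subgerms, neither containing the other, then dim(A ∩ B) ≥ c − 1.

**(S) Semismallness** [Ka2, §2.4]. If π: Z → W is a projective symplectic resolution and D ⊂ Z is an irreducible subvariety, then 2 codim D ≥ codim π(D).

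For the second part of Theorem A only, we also use that a symplectic variety has finitely many symplectic leaves [Ka2, Theorem 2.3].

## 2. Deforming rational curves

**Lemma 1.** *Let (X, ω) be a holomorphic symplectic manifold of dimension 4. Let u: ℙ¹ → X be nonconstant, and let M be the germ of Hom(ℙ¹, X) at u.*

*(a) Every component of M has dimension at least 5.*

*(b) If M = A ∪ B for closed subgerms with dim(A ∩ B) ≤ 3, then one of A and B contains the other.*

*Proof.* Put N = h⁰(u\*T_X). By Riemann–Roch, h¹(u\*T_X) = N − 4. By (C), it suffices to cut out M, as a set, by N − 5 equations in (ℂᴺ, 0).

Deformation theory [Ko, §I.2] presents M as the zero set of a holomorphic map

$$s:(H^0(u^*T_X),0)\to H^1(u^*T_X)$$

with the following property. If an arc γ satisfies s(γ(t)) = tᵏo + O(tᵏ⁺¹), then o is the obstruction to extending the corresponding deformation of u from ℂ[t]/(tᵏ) to ℂ[t]/(tᵏ⁺¹).

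The sheaf map v ↦ ω(v, du) from u\*T_X to Ω¹ of ℙ¹ has torsion cokernel. It therefore induces a surjection

$$\sigma:H^1(u^*T_X)\to H^1(\Omega^1_{\mathbb P^1})=\mathbb C.$$

We claim that σ(o) = 0. On the two affine charts of ℙ¹, extend the deformation to maps u₀, u₁ modulo tᵏ⁺¹. On the overlap they differ by tᵏv, where the cocycle v represents o. The relative 1-forms ηᵢ = ω(∂ₜuᵢ, ∂_z uᵢ) dz are defined modulo tᵏ and satisfy

$$\eta_0-\eta_1=k\,t^{k-1}\,\omega(v,du).$$

Modulo tᵏ⁻¹ they glue, and so they vanish, since ℙ¹ has no holomorphic 1-forms. Thus ηᵢ = tᵏ⁻¹βᵢ, and kω(v, du) = β₀ − β₁ is a coboundary. This proves the claim.

Choose linear coordinates on H¹(u\*T_X) whose last member is σ. On an arc where the first N − 5 components of s vanish, the claim shows that the last component has no leading term, so it vanishes too. Hence these N − 5 components cut out M. ∎

## 3. Proof of Theorem B

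Let ω be the symplectic form, and let D be a component of the exceptional locus. By (R), D contains a contracted rational curve that lies in no other component. Its small deformations are still contracted, so they stay in D. By Lemma 1(a), they form a family of curves of dimension at least 2. Hence D is a surface and f(D) is a point.

There are therefore finitely many positive-dimensional fibres. Shrink Y so that it is affine and there is only one, E = f⁻¹(y), taken with its reduced structure. It is connected and of pure dimension 2, and it contains every compact curve in X. Let E₁, …, E_m be its components, and let ν: Ẽ = ⊔Ẽᵢ → E be the normalization.

For a coherent sheaf F on X, write **H**ᵠ(F) for the analytic stalk of Rᵠf₊F at y. It vanishes when q > dim(E ∩ Supp F). In particular **H**² is right exact. The form ω gives Ω⁴ ≅ 𝒪 and Ω³ ≅ Ω¹. Since dim X ×_Y X = 4, (V) gives

$$\mathbf H^q(\mathcal O)=\mathbf H^q(\Omega^4)=0\quad(q>0),\qquad \mathbf H^2(\Omega^1)=\mathbf H^2(\Omega^3)=0. \tag{1}$$

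The holomorphic de Rham complex near E gives a spectral sequence with first page

$$\mathbf H^q(\Omega^p)\ \Longrightarrow\ H^{p+q}(E,\mathbb C). \tag{2}$$

### Step 1. Each Ẽᵢ is ℙ².

Let S be the minimal resolution of Ẽᵢ, with canonical class K. Let H be the pull-back to S of an ample divisor on X. It is nef, and by minimality it is positive on every (−1)-curve.

Call a curve on S *moving* if it belongs to a family of irreducible rational curves covering S. Such curves exist by (R). Let d ≥ 1 be their least H-degree.

A general moving curve of degree d meets the open set where S → E is a local isomorphism. So do its small deformations in X, which therefore lift to S. By Lemma 1(a), Hom(ℙ¹, S) has a component of dimension at least 5 whose general member is birational onto a curve C of degree d. These curves cover S, so C is free and nef, and the component has dimension 2 − K·C. Thus K·C ≤ −3.

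Put λ = 6/(2d + 1). Then (K + λH)·C < 0, so K + λH is not pseudo-effective. As H is nef, the (K + λH)-minimal model program is a sequence ρ: S → S′ of contractions of (−1)-curves. It ends with S′ a ℙ¹-bundle or ℙ², and K + λH is negative on the pull-back ℓ of a general fibre or line. The curve ℓ is moving.

In the first case H·ℓ < 2/λ = (2d + 1)/3 ≤ d, which is impossible. So S′ = ℙ² and H·ℓ < 3/λ = d + ½, that is, H·ℓ ≤ d.

If ρ is not an isomorphism, take a general line through a blown-up point. Its total transform is a moving curve plus an effective divisor containing a (−1)-curve. That moving curve has degree less than d, which is again impossible. Hence S = ℙ² = Ẽᵢ.

### Step 2. The map ν: Ẽ → X is an immersion outside a finite set.

By (1), no differential of (2) enters or leaves **H**²(Ω²). Hence

$$\dim \mathbf H^2(\Omega^2_X)\le \dim H^4(E,\mathbb C)=m.$$

Let R = ⊔Rᵢ be the union of the curves in Ẽ along which dν is not injective. Pull-back of forms gives a map

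$$\Omega^2_X\to\nu_*\mathcal O_{\tilde E}(K_{\tilde E}-R)$$

whose cokernel is supported in dimension at most 1. It is therefore surjective on **H**². By Serre duality,

$$m\ \ge\ h^2(\tilde E,K_{\tilde E}-R)=\sum_{i=1}^m h^0(\mathbb P^2,\mathcal O(R_i)).$$

Each summand is at least 1, and it is at least 3 if Rᵢ ≠ 0. So R = 0.

### Step 3. Every irreducible curve in ν⁻¹(Sing E) is rational.

We first show that ω is exact near E. By (1) and the exponential sequence, every class in H²(E, ℤ) is the Chern class of a line bundle. A numerically trivial line bundle on a projective scheme has torsion Chern class [La, Corollary 1.4.38]. So algebraic curves span H₂(E, ℚ), and therefore [ω] = 0 in H²(E, ℂ). Since **H**¹(𝒪) = 0, the sequence (2) gives ω = dθ for a holomorphic 1-form θ near E.

Define a vector field ξ by ι_ξω = θ, so that L_ξω = ω. Its local flow preserves E, because E is the union of the compact curves in X. The flow lifts to Ẽ and preserves each curve in ν⁻¹(Sing E).

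On a plane Ẽᵢ where the flow is nontrivial, every invariant irreducible curve is rational. Indeed, its stabilizer in PGL₃ contains 𝔾_a or 𝔾_m, so the curve is an orbit closure or a line of fixed points.

Let E₀ be the union of the components on which ξ vanishes. At a zero of ξ, its linearization J satisfies

$$\omega(Jv,w)+\omega(v,Jw)=\omega(v,w).$$

So ker J is isotropic and J has rank at least 2. The zero set of ξ thus lies locally in a smooth surface, and E₀ is smooth.

Consequently an irreducible curve Γ ⊂ Sing E lies in some component outside E₀. It is then the image of a rational curve, so it is rational. Finally, a curve over Γ in a plane lying over E₀ is isomorphic to Γ, so it is rational as well.

### Step 4. Sing E is finite.

Suppose that Γ ⊂ Sing E is an irreducible curve. Choose an irreducible curve Γ′ ⊂ Ẽ over it. By Step 3, its normalization is a map g: ℙ¹ → Γ′. Put u = νg, and let M be the germ of Hom(ℙ¹, X) at u.

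A map ℙ¹ → E whose image is not contained in Sing E lifts uniquely to Ẽ. Moreover, composition with ν is a finite morphism of Hom schemes in each degree. Its fibres are finite. It is proper because, over a discrete valuation ring, a lift on the generic fibre extends: ℙ¹ over that ring is normal and ν is finite.

Thus M = A ∪ B for the following closed subgerms:

- A is the image of the germ of Hom(ℙ¹, Ẽ) at g.
- B is the union of the corresponding images for all other lifts of u, together with the germ of maps into Sing E.

Each lift contributes a germ of dimension at least 5, since maps ℙ¹ → ℙ² of degree e depend on 3e + 2 parameters.

A map in A ∩ B has image in Sing E. Its lift near g therefore lies in ν⁻¹(Sing E), and so is a reparametrization of g. Hence dim(A ∩ B) ≤ 3. Lemma 1(b) forces B ⊂ A, and so dim B ≤ 3.

It follows that g is the only lift of u. It also follows that u is birational onto Γ, because maps ℙ¹ → Γ of degree k ≥ 2 depend on 2k + 1 ≥ 5 parameters.

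This applies to every curve over Γ, so each is birational to Γ. A second such curve would give a second lift of u. Hence a general point of Γ has a single preimage in Ẽ. By Step 2, E is smooth at that point, a contradiction.

### Step 5. Each Eᵢ is ℙ², and two components meet in at most one point, transversally.

Let I be the ideal sheaf of E. The smooth locus of E is Lagrangian, since ℙ² has no holomorphic 2-forms. So ω identifies its conormal bundle with its tangent bundle. By Step 4, for k ≥ 1,

$$I^k/I^{k+1}\cong\nu_*\operatorname{Sym}^kT_{\tilde E}\quad\text{outside a finite set.}$$

Coherent algebraic sheaves on E that are isomorphic outside a finite set have the same H². To see this, extend the graph of the isomorphism to a coherent subsheaf of their direct sum.

Now H²(ℙ², SymᵏT) = 0, since its Serre dual is the space of sections of SymᵏΩ¹(−3), a bundle that is negative on every line. So **H**²(I/Iᵏ) = 0 for all k, and the theorem on formal functions gives **H**²(I) = 0. With (1), this yields

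$$H^1(E,\mathcal O_E)=0.$$

Let Q be the quotient of the direct image of 𝒪_Ẽ by 𝒪_E. It has finite length, and we have just shown that H⁰(Ẽ, 𝒪) → H⁰(Q) is onto. So every quotient of Q is spanned by locally constant functions on Ẽ.

Applied to the quotient $\nu_*\mathcal O_{\tilde E_i}/\mathcal O_{E_i}$, in which constants vanish, this gives Eᵢ = Ẽᵢ = ℙ². Applied to the quotient $\mathcal O_{E_i\cap E_j}$, it shows that the scheme Eᵢ ∩ Eⱼ is empty or one reduced point.

### Step 6. E is irreducible.

Otherwise, since E is connected, two components E₁ and E₂ meet transversally in a single point. Let X′ be the Mukai flop of X along E₁. It is a holomorphic symplectic manifold, and all its compact curves lie over y ∈ Y.

In the blow-up of X along E₁, the strict transform of E₂ is the Hirzebruch surface 𝔽₁. It meets the exceptional divisor transversally along a fibre of the ruling over E₁. The flop contracts the other ruling, so 𝔽₁ embeds in X′ as a component of the fibre over y.

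A general fibre of 𝔽₁ → ℙ¹ lies in no other component, so its small deformations in X′ stay in 𝔽₁. But Hom(ℙ¹, 𝔽₁) has dimension h⁰(𝒪(2) ⊕ 𝒪) = 4 at this curve. This contradicts Lemma 1(a), and proves Theorem B. ∎

## 4. Proof of Theorem A

For n = 1 both resolutions are the minimal one, so assume n ≥ 2. We use two properties of W°.

1. The complement W ∖ W° has codimension at least 6.
2. Near each point of W° there are regular functions h₁, …, h₂ₙ₋₄ whose matrix of Poisson brackets ({hᵢ, hⱼ}) is invertible.

For V/G, both hold because the fixed subspaces V^{G_v} are symplectic. Their codimensions are even, which gives the first. Their linear coordinates are local functions on V/G at the image of v, so the bracket has rank at least dim V^{G_v} there, which gives the second. For a general symplectic variety, the second is the definition of W°, and the first follows from the finiteness of the set of leaves.

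Property 1 and (S) give the assertion on codimension. From now on we replace W by W°.

**Proposition 2.** *Let Z → W be a projective symplectic resolution. Let f: Z → Y be a small birational morphism over W, with Y normal and projective over W. Then the exceptional locus P of f, if nonempty, has codimension 2 and is a ℙ²-bundle over a smooth closed subvariety T ⊂ Y. The Mukai flop of P is projective over Y.*

*Proof.* Let F be a positive-dimensional fibre of f. Choose h = (h₁, …, h₂ₙ₋₄) as in property 2, vanishing at the image of F. Work over a neighbourhood in W on which the matrix of brackets is invertible.

On Z, the Hamiltonian vector fields of the hⱼ span a symplectic subbundle whose orthogonal complement is ker dh. So X = h⁻¹(0) ⊂ Z is a smooth symplectic fourfold containing F. Suitable combinations ξᵢ of these fields satisfy ξᵢ(hⱼ) = δᵢⱼ.

Composing the flows of the ξᵢ identifies Z, near any compact subset of X, with the product of an open subset of X and a polydisc. Under this identification h is the second projection. The ξᵢ descend to Y, since 𝒪_Y = f₊𝒪_Z, so their flows permute the fibres of f. Thus P is locally the product of P ∩ X and the polydisc.

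In particular dim(P ∩ X) ≤ 2. Apply Theorem B to the component of X containing F, mapped to the normalization of its image in Y. We find that F ≅ ℙ² and that F is a connected component of P ∩ X.

So near F the set P is the product of ℙ² and the polydisc, and f contracts the first factor. The induced map from the polydisc to Y is a section of h, and hence an embedding. As f is proper, this proves the first assertion.

Let p: B → Z be the blow-up of P. Let Δ = ΣΔⱼ be its exceptional divisor, with Δⱼ lying over the connected component Pⱼ of P. Then K_B = Δ. The plane F is Lagrangian in X, so its normal bundle there is Ω¹_F. Hence the fibres of Δ → T are flag varieties in ℙ² × (ℙ²)^∨, and by adjunction −Δ restricts to 𝒪(1,1) on them.

Let L be any line bundle on Z with −L ample over Y. Let −aⱼ < 0 be its degree on the planes in Pⱼ. Then p\*L − ΣaⱼΔⱼ restricts to 𝒪(0, aⱼ) on the flag varieties. So it is nef over Y, while −K_B is ample over Y.

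By the base-point-free theorem, it defines a contraction q: B → Z′ with Z′ projective over Y. The curves contracted by q are exactly those of the second ruling, so Z′ is the Mukai flop. If L′ denotes the strict transform of L on Z′, then

$$q^*L'=p^*L-\sum_j a_j\Delta_j. \tag{3}$$

∎

We now connect Z to Z⁺. They are isomorphic in codimension 1, since both are crepant resolutions of W. Take a finite-dimensional very ample linear system on Z⁺. Let Λ be its strict transform on Z, with line bundle L. The base locus of Λ has codimension at least 2. Therefore

$$\mu(Z)=\sum_{\operatorname{codim}D=2}\operatorname{mult}_D\Lambda,$$

where D runs over the irreducible subvarieties of Z of codimension 2, is a finite sum of nonnegative integers.

Suppose that L is not nef over W. For Θ ∈ Λ and small ε > 0, the pair (Z, εΘ) is klt and K_Z + εΘ ≡ εL. The cone and contraction theorems give a nontrivial contraction f: Z → Y over W with −L ample over Y. All contracted curves lie in the base locus of Λ, so f is small.

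Proposition 2 now gives a Mukai flop Z′, which is again a projective symplectic resolution of W. Let Λ′ be the strict transform of Λ, and let P′ⱼ be the flopped centres. By (3),

$$\operatorname{mult}_{P'_j}\Lambda'=\operatorname{mult}_{P_j}\Lambda-a_j.$$

Every other irreducible subvariety of codimension 2, in Z or in Z′, meets the common open set, so its multiplicity is unchanged. Hence μ(Z′) < μ(Z).

After finitely many Mukai flops we therefore reach a resolution π: Z_r → W on which L is nef over W. By the base-point-free theorem, L is semiample over W, so the birational map

$$Z_r\dashrightarrow Z^+=\operatorname{Proj}_W\bigoplus_{k\ge0}\pi_*L^{k}$$

is a morphism. It is small and its target is smooth, so it is an isomorphism. ∎

## 5. Two remarks on the formulation

Neither remark is used above. Here W = V/G again denotes the whole quotient.

**The bases of the centres.** Let W₂ ⊂ W° be the smooth stratum of codimension 4. In Proposition 2, the map T → W° is a proper immersion. Hamiltonian fields of functions on W are tangent to P, so the bracket has rank at most 2n − 4 along the image of T. Hence T → W₂ is finite étale. Locally on W°, each of our flops is thus a simultaneous flop of disjoint ℙ²-bundles over W₂ itself, as in the wording of [Fu, §2].

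That these covers are also globally trivial can be read off from the classification of the groups (see [BST] and its references). If V/G has a projective symplectic resolution, then G is a product of factors acting in dimension at most 4, symmetric groups, and wreath products Γ ≀ S_k with Γ ⊂ SL₂. The stabilizer H of a point over W₂ is therefore of one of two kinds.

- H is S₃ or a product of two subgroups of SL₂. The standard resolution of ℂ⁴/H contains no ℙ². By Theorem A, applied étale locally, no centre lies over this component of W₂.
- H is Γ ≀ S₂ or a whole factor of G. Its normalizer is H × H′, with H′ acting trivially on the transversal ℂ⁴. The flows in Proposition 2 can then be chosen to act trivially on ℂ⁴/H. The monodromy is an automorphism of the resolved slice over ℂ⁴/H, so it is the identity.

**Intermediate resolutions of all of W.** As in [Fu], our intermediate resolutions are constructed over W°. If one is willing to quote [BCHM] and [Na], then Z and Z⁺ are joined by flops through projective symplectic resolutions of all of W. By Proposition 2, each of these restricts over W° to a Mukai flop or an isomorphism.
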